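\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\nl}{\mathrm{nl}}
\newcommand{\tphi}{\tilde\phi}
\begin{document}

\title{Trapping on the critical hypersurface in nonequilibrium mode coupling theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The wavevector dependent mode coupling equations of a quenched liquid are
analysed without an ansatz for the aging regime. They are first closed so that
they have a unique solution for all times, keep the structure factor positive
and reduce to the standard theory in equilibrium. For any closure, and for
Newtonian as well as Brownian dynamics, it is then proved that a state which
becomes stationary on finite time differences is either ergodic or exactly
critical. In the second case the stability eigenvalue equals one and a finite
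part of the response escapes to infinite time differences. A stable glass
cannot be reached from a liquid. The proof uses neither an energy function nor
the fluctuation dissipation theorem. An example shows that the equations have
in general no H theorem.
\end{abstract}

\maketitle

\section{Introduction}

In a dense liquid each particle is held for long times by its neighbours,
which are held in the same way by theirs. The equilibrium mode coupling theory
(EMCT) turns this feedback into a closed equation for the density correlator
\cite{BGS,book}. In units with $k_BT=1$ it reads
\begin{equation}\label{emct}
m_q\ddot\phi_q+\gamma_q\dot\phi_q+\frac{\phi_q}{S_q}
+\int_0^t du\,F_q(\phi(t-u))\,\dot\phi_q(u)=0 ,
\end{equation}
with $\phi_q(0)=S_q$, $m_q\dot\phi_q(0)=0$ and
\begin{equation}\label{vertex}
F_q(\phi)=\sum_{kp}v_{qkp}^2\,\phi_k\phi_p ,\qquad
v_{qkp}=\frac{w_{qkp}}{q^2}\,
(\vec q\cdot\vec k\,c_k+\vec q\cdot\vec p\,c_p).
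\end{equation}
Here $\vec q=\vec k+\vec p$, $S_q$ is the structure factor and $c_q$ is the
direct correlation function. The factors $w_{qkp}=w_{qpk}$ contain the density
and the integration weights. As usual the wavenumbers are restricted to a
finite grid. Newtonian dynamics has $m_q>0$ and Brownian dynamics has $m_q=0$.
The regular friction $\gamma_q$ is positive throughout this paper.

Equation (\ref{emct}) has a unique solution, which is a correlation function
and has a long time limit $f$ \cite{haussmann,GS,franosch}. For Brownian
dynamics it is monotone \cite{GS}. The limit is the largest solution of
\begin{equation}\label{bif}
\frac{f_q}{S_q-f_q}=S_qF_q(f),\qquad 0\le f_q<S_q .
\end{equation}
A state is a \emph{liquid} if $f=0$ is the only solution. Otherwise its
stability is measured by the spectral radius
\begin{equation}\label{E}
E=\spr(\chi^2B),\qquad B_{qk}=\frac{\partial F_q}{\partial f_k}(f),
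\end{equation}
where $\chi$ is the diagonal matrix of the susceptibilities $S_q-f_q$. One has
$E\le1$, and $E=1$ defines the critical hypersurfaces \cite{book,GS}.
Everywhere else in the glass $E<1$. Such a state will be called a \emph{stable
glass}.

A glass is made by quenching a liquid, and (\ref{emct}) does not describe this
process. Latz \cite{latz1} derived wavevector dependent equations for the two
time correlation and response functions, but left open the memory functions
that govern the structure factor. He suggested that after a quench into the
glass the system never equilibrates and is trapped on a nonequilibrium
critical hypersurface. In Ref.~\cite{latz2} he obtained this criticality as
the solvability condition of an ansatz. The ansatz consists of simple aging,
loss of memory of the initial state and a modified fluctuation dissipation
theorem (FDT). Equations of the same structure were later solved in schematic
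form \cite{nandi,kolya}. Critical aging states of liquids have also been
derived from a quasi equilibrium hypothesis \cite{FPU}, and from a mobility
which is computed with stationary equations at the instantaneous structure
factor \cite{medina}.

The ansatz goes back to the solution of the spherical $p$-spin model by
Cugliandolo and Kurchan \cite{CK}. It is not harmless. For mixed $p$-spin
models numerical solutions indicate that it fails after a quench from a cold
liquid, although the final state still appears to be critical \cite{folena}.
Rigorous results exist for spin glasses with overdamped dynamics. Convergence
to the FDT solution was proved at high temperature \cite{DGM}, and the
threshold energy was obtained in the limit of low temperature \cite{sellke}.
The closest result is due to Huang and Sellke \cite{HS}. They showed that
Langevin dynamics, started independently of the disorder, does not reach stable
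local minima in a time independent of the system size.

The last two results rest on the geometry of an energy landscape, and the
equations for a liquid do not provide one. A cubic potential gives one coupling
constant for each triangle $\vec q_1+\vec q_2+\vec q_3=0$. The brackets in the
three vertices (\ref{vertex}) of such a triangle are instead linear forms in
$c_{q_1},c_{q_2},c_{q_3}$ with determinant
$\pm2(\vec q_1\cdot\vec q_2)(\vec q_2\cdot\vec q_3)(\vec q_3\cdot\vec q_1)$,
and are in general independent. In addition the vertices change with time, the
dynamics can have inertia, and the initial state is correlated with the forces.

This paper derives the trapping from the wavevector dependent equations
themselves. Section \ref{sec:eq} closes the equations and shows that they are
well posed. Section \ref{sec:asy} contains the main result: every
asymptotically stationary state with $f\ne0$ that is reached from a liquid has
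$E=1$. The existence of the stationary limit on finite time differences is a
hypothesis and is not proved. Nothing is assumed about the aging regime, the
memory of the initial state or the FDT. Section \ref{sec:H} shows that the
usual route to a stationary limit, an H theorem, is closed for general
vertices.

\section{The nonequilibrium equations}\label{sec:eq}

Before the quench at $t=0$ the system is a liquid with structure factor $S^i$
and vertices $v^i$. Let $C_q(t,s)$ be the density correlation function,
$S_q(t)=C_q(t,t)$, and let $R_q(t,s)$ be the response function, which vanishes
for $t<s$. With ${\cal A}_q=m_q\partial_t^2+\gamma_q\partial_t+\mu_q(t)$ the
equations are
\begin{align}
({\cal A}-\Sigma)R&=\delta(t-s),\label{R}\\
({\cal A}-\Sigma)C&=(2\gamma+M)R^T+\kappa(t)\,C(0,s).\label{C}
\end{align}
Kernels are multiplied as integral operators on $[0,\infty)$, separately for
each $q$, and $R^T(t,s)=R(s,t)$. The memory functions are
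\begin{align}
M_q(t,s)&=\sum_{kp}v_{qkp}(t)v_{qkp}(s)\,C_k(t,s)C_p(t,s),\nonumber\\
\Sigma_q(t,s)&=(P\cdot R)_q(t,s):=\sum_kP_{qk}(t,s)R_k(t,s),\nonumber\\
P_{qk}(t,s)&=2\sum_pv_{qkp}(t)v_{qkp}(s)\,C_p(t,s),\nonumber\\
\kappa_q(t)&=\sum_{kp}v_{qkp}(t)v^i_{qkp}\,C_k(t,0)C_p(t,0).\label{mem}
\end{align}
The vertices are real and symmetric in $k,p$. No other symmetry and no sign is
required. $C$ is symmetric, $C(0,0)=S^i$, and thermal initial velocities give
$m\,\partial_tC(0,s)=mR(s,0)$. These are the equations of Ref.~\cite{latz2}
with a heat bath in place of the thermostat. The term $\kappa$ has the form
known for equilibrated initial states of spin glasses \cite{BBM1}.

Fix a smooth function $\theta$ of compact support with $\theta(0)=1$ and
$\dot\theta(0)=0$. Solving (\ref{C}) with the Green function $R$ gives the
equivalent form
\begin{align}
C(t,0)&=S^i\big[\theta+R\,(\kappa-({\cal A}-\Sigma)\theta)\big](t),\label{C0}\\
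C(t,s)&=\frac{C(t,0)C(s,0)}{S^i}+mR(t,0)R(s,0)
+\big[R(2\gamma+M)R^T\big](t,s).\label{Cint}
\end{align}
We write $Y\succeq0$ if every $Y_q$ is a positive semidefinite kernel, and
$M[Y]$ for $M$ with $C$ replaced by $Y$. By the Schur product theorem
\begin{equation}\label{schur}
0\preceq Y\preceq Y'\quad\Longrightarrow\quad0\preceq M[Y]\preceq M[Y'].
\end{equation}
A solution will always mean a pair $(C,R)$ which is continuous for $t\ge s$ and
has $C\succeq0$. From (\ref{Cint}) it obeys
\begin{equation}\label{L2}
2\gamma_q\int_0^tR_q(t,u)^2\,du\le S_q(t).
\end{equation}

It remains to choose $\mu(t)$ and $v(t)$. Let $S^\eq$ be the equilibrium
structure factor at the final state point. A simple choice, which needs no
other static input, is
\begin{equation}\label{closure}
v(t)=V(S(t)),\qquad \mu_q(t)=\frac1{S_q^\eq}+M_q(t,t).
\end{equation}
Here $V(S)$ is the vertex (\ref{vertex}) evaluated with the structure factor
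$S$, as proposed in Ref.~\cite{latz1}, on an arbitrarily large box
$\Lambda^{-1}\le S_q\le\Lambda$ containing $S^i$ and $S^\eq$. Outside the box
it is continued as a Lipschitz function of compact support. We put
$v^i=V(S^i)$.

\medskip\noindent
\textbf{Theorem 1.} \emph{With the closure (\ref{closure}) the equations have a
unique solution for all times, and $S_q(t)>0$. If $S^i=S^\eq$, the solution is
$C(t,s)=\phi(|t-s|)$, $R(t,s)=-\dot\phi(t-s)$, where $\phi$ solves
(\ref{emct}).}
\medskip

\emph{Proof.} Given a pair $(C,R)$ with $C\succeq0$, form $\mu,\Sigma,M,\kappa$,
solve the linear Volterra equation (\ref{R}) for a new $R$, and define a new $C$
by (\ref{C0}) and (\ref{Cint}). The new $C$ is positive by (\ref{schur}). Every
dependence on the old pair occurs under a time integral. On bounded sets the
distance of two images on $[0,t]^2$ is therefore at most a constant times
$\int_0^tdu$ of the distance of the arguments on $[0,u]^2$. Picard iteration
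gives a unique solution, which continues as long as it is bounded.

Since $V$ has compact support and $C(t,u)^2\le S(t)S(u)$, the functions
$M,\mu,\kappa,P$ are bounded. Moreover $\Sigma(t,\cdot)$ vanishes unless $S(t)$
lies in that support, so (\ref{L2}) bounds $\int_0^t\Sigma(t,u)^2du$ uniformly.
Gronwall's lemma applied to (\ref{R}) now bounds $R$ on every finite interval,
and (\ref{C0}), (\ref{Cint}) bound $C$. Positivity of $S_q(t)$ follows from
(\ref{L2}).

For the stated equilibrium pair, $\Sigma=\partial_sM$ and $\kappa(t)=M(t,0)$.
On $0\le u\le\min(t,s)$ the integrands of $\Sigma C$ and $MR^T$ add up to
$\partial_u[M(t,u)C(u,s)]$, and the boundary term at $u=0$ cancels the term
with $\kappa$. What remains of (\ref{C}), after a partial integration if $t>s$,
is (\ref{emct}) at time $|t-s|$. Equation (\ref{R}) is the derivative of
(\ref{emct}). \hfill$\Box$

\section{Asymptotic states}\label{sec:asy}

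The closure (\ref{closure}) is one approximation among many. In this section
$\mu(t)$ and $v(t)$ are arbitrary continuous functions, so that every other
theory for the structure factor is covered as well. We call a solution
\emph{asymptotically stationary} if the following holds.
\begin{itemize}
\item[(A1)] For $t\to\infty$, $\mu(t)\to\mu$ and $v(t)\to v$, and
$C(t+\tau,t)\to\phi(\tau)$, $R(t+\tau,t)\to r(\tau)$ locally uniformly in
$\tau$.
\item[(A2)] $r$ and $\dot\phi$ are integrable.
\item[(A3)] The remote past acts as a static force. With $f=\phi(\infty)$,
$\tphi=\phi-f$ and $F$ built from the limiting vertices, this means
\begin{equation}\label{stat}
\tphi=r\,[2\gamma+F(\phi)-F(f)]\,r^T
\end{equation}
as translation invariant kernels on the whole time axis.
\end{itemize}
No condition is placed on time differences that grow with $t$.

Put $\hat r(z)=\int_0^\infty e^{iz\tau}r(\tau)d\tau$ and
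$\sigma=F'(\phi)\cdot r$. The limit of (\ref{R}) is
\begin{equation}\label{dyson}
\hat r_q(z)\,[\mu_q-m_qz^2-i\gamma_qz-\hat\sigma_q(z)]=1 .
\end{equation}
In the time domain this says that $m\dot r+\gamma r$ has an integrable
derivative. Hence $r$ is bounded and uniformly continuous on $[0,\infty)$, and
tends to zero.

The function $\phi$ is positive semidefinite. Therefore $f\ge0$ and
$\tphi\succeq0$. By (A2) the spectral measure of $\tphi$ is
$y(\omega)d\omega/\pi$, with $y$ continuous for $\omega\ne0$. Since $F$ is
quadratic, $F(\phi)-F(f)=B\tphi+F(\tphi)$. The last term has the spectrum
$y^\nl_q=\pi^{-1}\sum_{kp}v_{qkp}^2\,y_k*y_p\ge0$. Thus (\ref{stat}) is
equivalent to
\begin{equation}\label{y}
y=|\hat r|^2\,(\gamma+By+y^\nl),\qquad\omega\neq0 .
\end{equation}
If the FDT $r=-\dot\phi$ holds, (\ref{y}) is the imaginary part of
(\ref{dyson}). So (A3) is weaker than the FDT.

We define $E$ by (\ref{E}) with $\chi=\hat r(0)$. Under the FDT this is again
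$\chi=\phi(0)-f$. With $|X|=\max_q|X_q|$, the part of the response that escapes
to infinite time differences is measured by the anomaly
\begin{equation}
\bar\chi=\limsup_{t\to\infty}\int_0^t|R(t,u)-r(t-u)|\,du .
\end{equation}

\medskip\noindent
\textbf{Theorem 2.} \emph{Let the initial state be a liquid and the solution
asymptotically stationary. Then either}
\begin{itemize}
\item[(i)] \emph{$f=0$, $\bar\chi=0$ and $C(t,0)\to0$, or}
\item[(ii)] \emph{$f\neq0$, $E=1$, $\bar\chi>0$ and
$\int_0^\infty|\phi(\tau)-f|\,d\tau=\infty$.}
\end{itemize}

The proof consists of three implications.
\begin{itemize}
\item[(a)] $E\le1$, and $E<1$ if $\tphi$ is integrable (Sec.~\ref{ss:a}).
\item[(b)] $E<1$ implies $\bar\chi=0$ (Secs.~\ref{ss:clone} and \ref{ss:b}).
\item[(c)] $\bar\chi=0$ implies $f=0$ and $C(t,0)\to0$ (Sec.~\ref{ss:c}).
\end{itemize}
Since $f=0$ gives $E=0$, these prove the theorem. Below, $K$ denotes constants
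which may change from line to line.

\subsection{Spectral bounds}\label{ss:a}

Let $\lambda(\omega)=\spr(|\hat r(\omega)|^2B)$. For $\omega\ne0$,
Eq.~(\ref{y}) shows that $y>0$ and $|\hat r|^2By<y$ in every component. A
nonnegative matrix with this property has spectral radius below one, so
$\lambda(\omega)<1$. (The same device is used for the Dyson equation of random
matrices \cite{AEK}.) By continuity $E=\lambda(0)\le1$. If $\tphi$ is
integrable, (\ref{y}) extends to $\omega=0$ and $E<1$. This is (a).

From here to the end of Sec.~\ref{ss:b} we assume $E<1$. As $\lambda$ vanishes
at infinity, $\sup\lambda<1$ and $(1-|\hat r|^2B)^{-1}$ is uniformly bounded.
The integrable function $\bar y=\max_qy_q$ then obeys
$\bar y\le K(1+\bar y*\bar y)$. Let $y'$ be the part of $\bar y$ where
$\bar y>H$, with $H$ so large that $K\|y'\|_1\le1/2$. Then
$\bar y\le K'+Ky'*\bar y$ with $K'=K(1+H\|\bar y\|_1)$. Iteration gives
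$\bar y\le2K'+(Ky')^{*j}*\bar y$, and the last term tends to zero in $L^1$.
Hence $y$ and $y^\nl$ are bounded. By (\ref{y}) there is an $\alpha_0<1$ with
\begin{equation}\label{alpha}
r\,[B\tphi+F(\tphi)]\,r^T\preceq\alpha_0\,\tphi .
\end{equation}

\subsection{The frozen part of the correlations}\label{ss:clone}

Condition (A1) says nothing about $C(t,u)$ at widely separated times. To
control it we split $C$ at a time $s$. Start from $\Delta_0=0$ and iterate
\begin{equation}\label{Delta}
\Delta_{j+1}=R\,\big(2\gamma1_{[s,\infty)}+M[C]-M[C-\Delta_j]\big)\,R^T .
\end{equation}
Induction with (\ref{Cint}) and (\ref{schur}) shows that
$0\preceq\Delta_j\preceq\Delta_{j+1}\preceq C$, that $\Delta_j$ decreases in the
order $\preceq$ when $s$ increases, and that it vanishes unless both of its
arguments exceed $s$. The iterates thus converge pointwise to a fixed point
$\Delta^s$. The remainder $C^s=C-\Delta^s$ obeys
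\begin{equation}\label{nested}
0\preceq C^s\preceq C^{s'}\preceq C\qquad(s\le s').
\end{equation}
It can be read as the overlap of two copies which share their history up to $s$
and then receive independent thermal noise. Such copies were introduced to
classify aging in Refs.~\cite{CD,BBM2}.

Let $\Delta^\infty$ be obtained from the same iteration with $(R,C,M,s)$
replaced by $(r,\phi,F,0)$. The fixed point equation is of Volterra type and
involves only times after the cut. By (A1) and Gronwall's lemma,
$\Delta^s(s+\tau,s+\tau')\to\Delta^\infty(\tau,\tau')$ locally uniformly as
$s\to\infty$. Induction with (\ref{stat}) gives $\Delta^\infty\preceq\tphi$.
The kernel $Z=\tphi-\Delta^\infty\succeq0$ satisfies
\[
Z=r\,\big[2\gamma1_{(-\infty,0)}+BZ+F(Z)\big]\,r^T .
\]
By monotonicity in the cut, $Z(\tau+h,\tau'+h)$ decreases with $h$. Its limit
$Z_\infty$ is translation invariant, obeys $0\preceq Z_\infty\preceq\tphi$, and
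solves $Z_\infty=r[BZ_\infty+F(Z_\infty)]r^T$.

Let $\alpha\in[0,1]$ be the least number with $Z_\infty\preceq\alpha\tphi$. Then
$BZ_\infty+F(Z_\infty)\preceq\alpha[B\tphi+F(\tphi)]$, and (\ref{alpha}) gives
$Z_\infty\preceq\alpha\alpha_0\tphi$. So $\alpha=0$, which means
$Z(\tau,\tau)\to0$. Since $Z(\tau,\tau')^2\le Z(\tau,\tau)Z(\tau',\tau')$, we
conclude that for all $\epsilon',\ell>0$ there is an $L$ such that for all large
$s$
\begin{equation}\label{frozen}
|C^s(s+\tau,s+\tau')-f|\le\epsilon'\qquad(L\le\tau,\tau'\le L+\ell).
\end{equation}

\subsection{A stable state has no anomaly}\label{ss:b}

Put $\rho=R-r$. The resolvent identity reads
\begin{equation}\label{res}
\rho=rWR=RWr,\qquad W=P\cdot\rho+W_0 ,
\end{equation}
where $W_0=(P-F'(\phi))\cdot r-(\mu(t)-\mu)\delta(t-u)$. For a causal kernel let
$[X]_s(t)=\int_s^t|X(t,u)|du$, counting a delta function with its weight. $P$ is
bounded and $r$ is integrable, so (A1) gives $[W_0]_0(t)\to0$. As $r$ is
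bounded, the second form of (\ref{res}) yields
\begin{equation}\label{point}
|\rho(t,u)|\le K\int_u^t|R(t,t')|\,[W]_u(t')\,dt' .
\end{equation}
Fix a final time $t_1$ and define
\[
N(s)=\sup_{s\le t\le t_1}[\rho]_s(t),\qquad
N_\infty(s)=\limsup_{t\to\infty}\,[\rho]_s(t).
\]
$N$ is continuous and $N(t_1)=0$. We will show that it cannot grow beyond a
small threshold when $s$ is lowered. Constants are independent of $s$ and
$t_1$, and $o(1)$ refers to $s\to\infty$, uniformly in $t_1$.

\emph{Step 1: enlarging the window.} As long as $N(u)\le1$, (\ref{point}) gives
$|\rho(t,u)|\le K(N(u)+o(1))$ for $t\le t_1$. Integrating over $u$ and using
Gronwall's lemma, we find for every fixed $L$
\begin{equation}\label{ext}
N(s-L)\le K_L\,(N(s)+o(1)),
\end{equation}
provided the right hand side is at most one.

\emph{Step 2: slow variation far from the diagonal.} Let
${\cal G}=\{g:|g_q|\le f_q\ \text{for all }q\}$. Given $\epsilon$ and $\ell$, we
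claim that there are $\delta_0$ and $L_1$ with the following property. If $s$ is
large, $N(s)\le\delta_0$, $s\le u\le t-L_1$ and $t\le t_1$, then for some
$g\in{\cal G}$
\begin{equation}\label{slow}
|P(t-a,u+b)-F'(g)|\le\epsilon\qquad(0\le a,b\le\ell).
\end{equation}

Take $L$ from (\ref{frozen}), cut at $s_*=u-L$ and write $\Delta=\Delta^{s_*}$.
By Step 1 we may assume $N(s_*)\le1$, so that $R$ is bounded on the window. In
the fixed point equation (\ref{Delta}) use $|M[C]-M[C-\Delta]|\le K|\Delta|$,
the boundedness of $\Delta$, and $|R|\le|r|+|\rho|$. For $s_*\le u'\le u+\ell$
and $s_*\le t'\le t_1$ this gives
\begin{align*}
|\Delta(t',u')|\le{}&K(1+L+\ell)N(s_*)+K\bar r(t'-u)\\
&+K\int_{s_*}^{u'}db\int_{s_*}^{t'}da\,|r(t'-a)|\,|\Delta(a,b)| ,
\end{align*}
where $\bar r(\tau)=\int_{\max(\tau-\ell,0)}^\infty|r|$. The variable $b$ ranges
over an interval of length at most $L+\ell$, so the iteration of this inequality
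converges. The result is
\[
|\Delta(t',u')|\le K_{L,\ell}\,N(s_*)+h(t'-u),\qquad
h=K\sum_{j\ge0}\frac{K^j(L+\ell)^j}{j!}\,|r|^{*j}*\bar r .
\]
The function $h$ tends to zero at infinity. With (\ref{ext}) we obtain
$|\Delta(t-a,u+b)|\le\epsilon'$ if $\delta_0$ is small and $L_1$ and $s$ are
large.

For the other part of $C$ write $C_q^{s_*}(t',u')=\langle X_q(t'),X_q(u')\rangle$
with vectors in a Hilbert space. Equation (\ref{frozen}) gives
\[
\|X_q(u)\|^2\le f_q+\epsilon',\qquad\|X_q(u+b)-X_q(u)\|^2\le4\epsilon' .
\]
By (\ref{nested}), $C^{s_*}\preceq C^{t-\ell-L}$, so the same bounds hold for
$X_q(t)$ and $X_q(t-a)-X_q(t)$. Hence all values $C(t-a,u+b)$ lie within
$K\sqrt{\epsilon'}$ of one point $g\in{\cal G}$. Since the vertices converge,
(\ref{slow}) follows for small $\epsilon'$.

\emph{Step 3: contraction.} The first form of (\ref{res}) can be written as
\[
\rho={\cal L}\rho+e,\qquad{\cal L}X=r\,(P\cdot X)\,r,\qquad e=rW_0r+rW\rho .
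\]
If $P$ is replaced by the constant $F'(g)$, then $\cal L$ acts in the two time
arguments as a convolution with the matrix
$G_g(a,b)={\rm diag}(r_q(a)r_q(b))\,F'(g)$. Its Fourier transform is bounded
entrywise by ${\rm diag}|\hat r_q(\omega)\hat r_q(\omega')|\,B$. The
Cauchy--Schwarz inequality, applied to the entries of the powers of this matrix,
shows that the spectral radius is at most
$[\lambda(\omega)\lambda(\omega')]^{1/2}\le\sup\lambda<1$.

The entries of $G$ belong to the commutative Banach algebra
$L^1(\mathbb R^2;C({\cal G}))$, whose characters are the Fourier transforms at
the points $(\omega,\omega',g)$. By Wiener's lemma in this algebra \cite{BP},
applied to $\det(\zeta-G)$, the spectral radius of $G$ is the supremum of the
spectral radii of its transforms. So there is an $n$ with
\[
\int da\,db\,\max_{g\in\cal G}|G_g^{*n}(a,b)|\le\tfrac14 .
\]

Now $({\cal L}^n\rho)(t,u)$ is an integral of $\rho(t-a,u+b)$ against a kernel
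with $n$ factors $P$, taken at points $(t-a',u+b')$ with $0\le a'\le a$ and
$0\le b'\le b$. For $t-u\ge L_1$, by (\ref{slow}), this kernel differs from
$G_g^{*n}(a,b)$ by at most
\[
K_n\,|r|^{*n}(a)\,|r|^{*n}(b)\,\big(\epsilon+1_{\max(a,b)>\ell}\big).
\]
Choose $\ell$ and $\epsilon$ so that this has integral at most $1/4$. This fixes
$\delta_0$ and $L_1$. For $t-u<L_1$ only values of $\rho$ within $L_1$ of the
diagonal enter, and these tend to zero by (A1). Integration over $u$ gives, for
$N(s)\le\delta_0$,
\[
[{\cal L}^n\rho]_s(t)\le\int_0^{t-s}k(a)\,[\rho]_s(t-a)\,da+\varepsilon(t),
\qquad\int k\le\tfrac12 ,
\]
with $k\ge0$ and $\varepsilon(t)\to0$ for $t\to\infty$. Insert this into
$\rho={\cal L}^n\rho+\sum_{j<n}{\cal L}^je$ and take the supremum over $t$:
\begin{equation}\label{gap}
N(s)\le\tfrac12N(s)+K_nN(s)^2+o(1).
\end{equation}
Let $\delta=\min(\delta_0,1/(8K_n))$, and choose $s_0$ so large that the last
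term is at most $\delta/8$ for $s\ge s_0$. Then $N(s)\le\delta$ implies
$N(s)\le\delta/3$. By continuity $N(s_0)\le\delta/3$ for every $t_1$.

The estimates therefore hold with $t_1=\infty$. Taking the upper limit in $t$
instead of the supremum removes $W_0$ and $\varepsilon$ and gives
\[
N_\infty(s_0)\le\big(\tfrac12+K_nN(s_0)\big)N_\infty(s_0).
\]
Hence $N_\infty(s_0)=0$.

\emph{Step 4: early times.} By (\ref{L2}), $\int_0^{s_0}|R(t,u)|du$ is bounded
in $t$. So $[\rho]_0$ and $[W]_0$ are bounded, and by (\ref{point}) $\rho$ is
bounded. In (\ref{point}) use $|R|\le|r|+|\rho|$ and
$\limsup_{t'}[W]_u(t')\le KN_\infty(u)$. This gives
\begin{equation}\label{early}
\limsup_{t\to\infty}|\rho(t,u)|\le KN_\infty(u).
\end{equation}
By Fatou's lemma $N_\infty(s)\le K\int_s^{s_0}N_\infty(u)du$ for
$0\le s\le s_0$. Gronwall's lemma yields $\bar\chi=N_\infty(0)=0$, which is (b).

\subsection{The memory of the initial liquid}\label{ss:c}

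We now assume only $\bar\chi=0$. Then $[\rho]_0$ is bounded, so $\rho$ is
bounded and (\ref{early}) holds. In particular $R(t,0)\to0$. We can pass to the
limit in (\ref{Cint}) at $s=t$, and with (\ref{stat}) we find
\begin{equation}\label{psi1}
\frac{C_q(t,0)^2}{S^i_q}\ \longrightarrow\ f_q-\chi_q^2F_q(f).
\end{equation}
Being continuous, $C_q(t,0)$ itself has a limit $\psi_q$. In (\ref{C0}) the
source $({\cal A}-\Sigma)\theta$ tends to zero, because the weight of
$R(t,\cdot)$ on any bounded interval does. Therefore
\begin{equation}\label{psi2}
\psi_q=S_q^i\,\chi_q\sum_{kp}v_{qkp}v^i_{qkp}\,\psi_k\psi_p .
\end{equation}

By (\ref{psi1}), $\psi_q=0$ whenever $f_q=0$. Put $\varphi_q=\psi_q^2/f_q$, with
$\varphi_q=0$ in that case, and let $F^i$ be the functional of the initial
liquid. The Cauchy--Schwarz inequality in (\ref{psi2}), followed by
(\ref{psi1}), gives
\[
\psi_q^2\le(S_q^i)^2\chi_q^2F_q(f)\,F_q^i(\varphi)
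=S_q^i\,(S_q^if_q-\psi_q^2)\,F^i_q(\varphi).
\]
After division by $f_q$ all quantities of the final state have dropped out:
\begin{equation}
\varphi_q\le\frac{(S_q^i)^2F_q^i(\varphi)}{1+S_q^iF_q^i(\varphi)} .
\end{equation}
The right hand side is the monotone bounded map whose fixed points solve
(\ref{bif}) for the initial state. As in the maximum theorem of the EMCT
\cite{book}, its iterates starting at $\varphi$ increase to a fixed point. The
initial state is a liquid, so $\varphi=0$ and $\psi=0$.

Now (\ref{psi1}) reads $f=\chi^2F(f)$. Since $F$ is quadratic, $Bf=2F(f)$, and
hence $\chi^2Bf=2f$. As $E\le1$, this forces $f=0$. This proves (c) and
Theorem 2. \hfill$\Box$

\subsection{The structure factor of the glass}

For the closure (\ref{closure}) the theorem has the following consequence. We
write $S^\infty=\phi(0)$, and $F$ is built from $V(S^\infty)$.

\medskip\noindent
\textbf{Corollary.} \emph{Let a liquid be quenched to a state point where the
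EMCT gives a stable glass with correlator $\phi^\eq$.}
\begin{itemize}
\item[(i)] \emph{If the solution is asymptotically stationary and the limit
obeys the FDT, then $f\ne0$, $S^\infty\neq S^\eq$, and}
\begin{equation}\label{eos}
\frac1{S_q^\infty-f_q}=\frac1{S_q^\eq}+F_q(f),\qquad
\spr\big((S^\infty-f)^2F'(f)\big)=1 .
\end{equation}
\item[(ii)] \emph{Without any assumption on the solution, $C(t+\tau,t)$ does not
converge locally uniformly to $\phi^\eq(\tau)$. For Newtonian dynamics this is
asserted when $\dot\phi^\eq$ is integrable. For Brownian dynamics it always
holds.}
\end{itemize}

\emph{Proof.} Under the FDT, $\hat\sigma(0)=F(S^\infty)-F(f)$, and
(\ref{dyson}) at $z=0$ is the first equation in (\ref{eos}). Integrating the
equation for $r$ once in time gives
\[
m\ddot\phi+\gamma\dot\phi+\phi/S^\eq+F(\phi)*\dot\phi=S^\infty/S^\eq-1 .
\]
If $S^\infty=S^\eq$, this is (\ref{emct}). Then $\phi=\phi^\eq$, so $f\ne0$ and
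$E<1$, which Theorem 2 excludes. Thus $S^\infty\ne S^\eq$. The first equation in
(\ref{eos}) now rules out $f=0$, and Theorem 2 gives $E=1$.

If $C(t+\tau,t)$ converged to $\phi^\eq$, then $\mu(t)$ and $v(t)$ would
converge by (\ref{closure}). Continuous dependence in (\ref{R}) would give
$R(t+\tau,t)\to-\dot\phi^\eq(\tau)$. Conditions (A1)--(A3) and the FDT would
hold with $S^\infty=S^\eq$, contrary to (i). \hfill$\Box$

\section{Absence of an H theorem}\label{sec:H}

For Langevin dynamics in a potential, the approach to the FDT follows from the
decrease of the free energy. One might hope for a similar argument here, since
the equilibrium solution of Theorem 1 obeys the FDT exactly. In this respect the
equations differ from the one loop field theory of Ref.~\cite{MR}. However,
symmetry of the vertices in $k$ and $p$ is not enough.

\medskip\noindent
\textbf{Theorem 3.} \emph{There are Newtonian models with three modes,
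arbitrarily small constant vertices, $\mu$ given by (\ref{closure}) and a liquid
equilibrium state, in which the stationary equations (\ref{dyson}) and
(\ref{stat}) have a solution that violates the FDT. In this solution two modes
deliver heat to the bath at a constant positive rate, and the third exchanges
none.}
\medskip

\emph{Proof.} Take $m_q=1$, a small $\epsilon$, and
\[
F_1=w\,\phi_2\phi_3,\qquad F_2=\epsilon^{7/2}\phi_1^2,\qquad F_3=0 .
\]
Put $\mu_3=\gamma_3=1$, so that $\hat r_3=1/(1-z^2-iz)$, $\phi_3(0)=1$ and
$r_3,\phi_3=O(e^{-\tau/2})$. Put $\mu_2=4$ and $\gamma_2=\epsilon$. The
constants $w,\mu_1,\gamma_1$ will be determined along with the solution. The
idea is that mode 1 drives mode 2 at twice its frequency, and mode 2 amplifies
mode 1 parametrically without being depleted.

Let $\cal K$ be the closed convex set of pairs of continuous functions
$(\beta,\beta')$ such that $\beta$ is even and positive semidefinite,
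$\beta(0)=1$, $|\beta(\tau)-\cos2\tau|\le\eta$ for $|\tau|\le1/\eta$, and
$|\beta'|\le\eta$. They stand for $\phi_2/\phi_2(0)$ and $r_2/\phi_2(0)$. For a
small $g>0$ put
\[
F_1=g\beta\phi_3,\qquad\sigma_1=g(\beta r_3+\beta'\phi_3).
\]
On ${\rm Im}\,z\ge-1/4$, $\hat\sigma_1$ and its derivative are $O(g)$. For
$\beta=\cos2\tau$ and $\beta'=0$,
\[
{\rm Im}\,\hat\sigma_1(1)=\tfrac g2\,{\rm Im}\,[\hat r_3(-1)+\hat r_3(3)]
=-\tfrac{35}{73}\,g .
\]
We fix $\eta$ so small that ${\rm Im}\,\hat\sigma_1(1)\le-g/3$ on all of
$\cal K$.

Choose real $\mu_1,\gamma_1$ such that
$D(z)=\mu_1-z^2-i\gamma_1z-\hat\sigma_1(z)$ vanishes at $z_0=1-i\epsilon$. For
$\epsilon\ll g$ this gives $\mu_1=1+O(g)$ and
$\gamma_1=2\epsilon-{\rm Im}\,\hat\sigma_1(z_0)\in[g/4,Kg]$. By symmetry $D$
also vanishes at $-\bar z_0$. With $D_0=-(z-z_0)(z+\bar z_0)$, the function
$D/D_0-1$ is analytic on ${\rm Im}\,z\ge-1/4$, vanishes at infinity and is
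$O(g)$ on the boundary. We fix $g$ so small that, by the maximum principle, its
modulus is at most $1/2$ everywhere. Shifting the contour shows that
$\hat r_1=1/D$ defines a causal function with
$|r_1(\tau)|\le Ke^{-\epsilon\tau}$.

The spectrum $y_1$, defined by (\ref{stat}) with $f=0$, lies between two
constant multiples of $|D_0|^{-2}$. Hence $\phi_1(0)$ is of order $1/\epsilon$,
and a fixed fraction of its weight lies in $|\omega-1|\le\epsilon$. It follows
that $\sigma_2=2\epsilon^{7/2}\phi_1r_1$ has $L^1$ norm $O(\epsilon^{3/2})$. The
spectrum of $F_2$ has total weight of order $\epsilon^{3/2}$, with a fixed
fraction in $|\omega-2|\le2\epsilon$.

The uncoupled response of mode 2 is bounded and has $L^1$ norm $O(1/\epsilon)$.
The Neumann series for $r_2$ therefore converges, $r_2$ is bounded, and
$|\hat r_2|$ is comparable to $|4-\omega^2-i\epsilon\omega|^{-1}$. So $y_2$ has
weight at least of order $\epsilon^{-1/2}$ in $|\omega-2|\le2\epsilon$, and
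weight $O(\epsilon)$ outside any fixed neighbourhood of $\pm2$. For
$\epsilon\to0$ we get $\phi_2(\tau)/\phi_2(0)\to\cos2\tau$ locally uniformly and
$r_2/\phi_2(0)\to0$, uniformly over $\cal K$.

For small $\epsilon$ the construction thus maps $\cal K$ into itself. At fixed
$\epsilon$, $y_2$ and $|\hat r_2|$ are dominated by $K_\epsilon/(1+\omega^2)$.
The image is therefore equicontinuous, and the map is continuous for locally
uniform convergence by dominated convergence. The Schauder--Tychonoff theorem
gives a fixed point. It solves the stationary equations with
$w=g/\phi_2(0)=O(\epsilon^{1/2})$.

The values $1/S_q^\eq=\mu_q-F_q(\phi(0))$ are $1+O(g)$, $4+O(\epsilon^{3/2})$
and $1$, so they are positive. The equilibrium state is a liquid, since
(\ref{bif}) gives successively $f_3=0$, $f_1=0$, $f_2=0$. The FDT would require
the kinetic temperatures $-\ddot\phi_q(0)$ to equal one. Here they are at least
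of order $\epsilon^{-1}$ and $\epsilon^{-1/2}$ for $q=1,2$, and equal to one for
$q=3$. The heat currents into the bath are $\gamma_q(-\ddot\phi_q(0)-1)$.
\hfill$\Box$

\medskip
The vertices of this example are not claimed to be those of a real liquid, and
its stability has not been examined. It shows that no H theorem can hold for the
whole class of equations. This is why the proof of Theorem 2 was made
independent of the FDT.

\section{Conclusions}

The nonequilibrium mode coupling equations can be closed with the equilibrium
structure factors as the only static input. They then have a unique positive
solution for all times and contain the EMCT. Independently of the closure, a
quenched liquid that becomes stationary on finite time differences is either
ergodic or sits exactly on the critical hypersurface $E=1$. In the second case
the decay to the plateau is not integrable, as at the glass transition of the
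EMCT, however deep the quench. Within this class of solutions this proves the
trapping suggested in Ref.~\cite{latz1}. It also shows that the criticality
found in Ref.~\cite{latz2} does not depend on the aging ansatz used there.

The reason is simple. A frozen density pattern has to be sustained by the remote
past, either through the response or through the correlation with the initial
state. Stability removes the first possibility. The second would turn the
overlap with the initial state into a glass solution of the initial liquid. The
condition on the initial state cannot be dropped, since by Theorem 1 a system
prepared in a stable glass stays there.

Several questions remain open. The existence of the stationary limit after a
quench has not been proved, and Theorem 3 shows that a proof through an H
theorem would need special properties of the vertices or of the dynamics. The
friction $\gamma_q>0$ is used in an essential way. Finally, the conditions
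(\ref{eos}) constrain the structure factor of the glass but do not determine it.
The missing information lies in the aging regime, whose scaling form and
fluctuation dissipation ratio are left for future work.

\end{document}
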